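\documentclass{amsart}

\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb,booktabs,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
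\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Strong BSD for Atkin--Lehner quotients]{A simpler verification of the strong BSD conjecture for Atkin--Lehner quotients of genus~2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (11F67, 11G10, 11G30, 14G35)}

\begin{abstract}
Keller and Stoll proved that the $28$ absolutely simple Jacobians of genus~$2$ Atkin--Lehner quotients of curves $X_0(N)$ have trivial Shafarevich--Tate group and satisfy the strong BSD conjecture. We give a simpler proof. Beyond the previously tabulated $2$-descents and numerical BSD invariants, the only computation is a table of short character sums, which can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

For a principally polarized abelian variety $J/\Q$ with entire $L$-function, the \emph{strong BSD conjecture} says that $\ord_{s=1}L(J,s)$ is the rank of $J(\Q)$ and that $\Sha(J/\Q)$ is a finite group of order
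\[
 \#\Sha(J/\Q)_\an=\frac{t^2}{c}\cdot\frac{L^*(J,1)}{\Omega_J\Reg_J}.
\]
In this formula $t=\#J(\Q)_\tors$, $c$ is the product of the Tamagawa numbers, $L^*(J,1)$ is the leading coefficient at $s=1$, $\Omega_J$ is the real period and $\Reg_J$ is the regulator. When $J$ belongs to a newform $f$ on $\Gamma_0(N)$ with $\ord_{s=1}L(f,s)\le1$, the rank statement and the finiteness of $\Sha(J/\Q)$ are known~\cite{GZ,KL}.

The formula was verified for many individual elliptic curves in~\cite{GJPST} and later work, and a proof for all elliptic curves over $\Q$ of analytic rank at most~$1$ has been announced in~\cite{OAI}. For modular Jacobians of genus~$2$ it was tested numerically in~\cite{FLSSSW,vB}. The first exact result for absolutely simple surfaces is the following theorem of Keller and Stoll~\cite{KS1}, which concerns curves classified by Hasegawa~\cite{Has}. Their paper~\cite{KS2} gives the details and treats many more surfaces.

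\begin{theorem}\label{main}
Let $X$ be one of the $28$ quotients of a curve $X_0(N)$ by a group of Atkin--Lehner involutions that have genus~$2$ and absolutely simple Jacobian~$J$. Then $\Sha(J/\Q)=0$ and $\#\Sha(J/\Q)_\an=1$. In particular, strong BSD holds for~$J$.
\end{theorem}

Keller and Stoll determine the residual Galois images, compute Heegner points and the action of $\End(J)$ on them, and evaluate the BSD invariants of quadratic twists. They treat the remaining primes by isogeny descents and by $p$-adic $L$-functions together with the Iwasawa main conjecture.

The proof in this note needs none of these computations. In rank~$2$, the Gross--Zagier formula shows that the square of the Heegner index, viewed in $\End(J)$, is proportional to a twisted winding element in $\HH_1(X(\CC),\Z)$. The factor of proportionality does not depend on the discriminant, and its norm is $L^*(J,1)/(\Omega_J\Reg_J)$. One $2\times2$ matrix of intersection numbers per curve shows that the winding elements have no common odd prime factor. So the factor has bounded denominator, and its approximate norm determines its exact norm. This gives $\#\Sha(J/\Q)_\an=1$ and, for every odd prime ideal, a Heegner point that is not divisible by it. Kolyvagin's argument then applies at the irreducible primes. In rank~$0$ we use Kato's bound instead. The reducible primes are handled by a general descent, so we never have to find them.

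Obtaining a Heegner index from $L$-values is familiar for elliptic curves; see \cite[V.2]{GZ} and~\cite{GJPST}. Our way of computing intersection numbers is close to Merel's lemma on chords~\cite{Merel}. The descent and Euler system arguments are adaptations of known ones, credited below.

\section{Methods and algorithms}\label{S:methods}

Six of the curves are $X_0(23)$, $X_0(29)$, $X_0(31)$, $X_0(35)/w_7$, $X_0(39)/w_{13}$ and $X_0(87)/w_{29}$; for these put $r=0$. The others are the quotients $X_0(N)^*$ by all Atkin--Lehner involutions, with $N$ as in Figure~\ref{fig:main}; for these put $r=1$. All levels are odd, and all but $125$ and $147$ are square-free. Let $\pi\colon X_0(N)\to X$ be the projection.

We take the following data from the tables, namely from~\cite{FLSSSW} for $N<200$ (see also~\cite{vB}) and from~\cite{LMFDB}. We have not recomputed them.
\begin{enumerate}
\item[(D1)] $J$ belongs to a newform $f$ of level $N$, with coefficients $a_n$. The ring $\Ocal=\End(J)$ is the maximal order of $F=\Q(\sqrt2)$ or $\Q(\sqrt5)$, or of $F=\Q(\sqrt{17})$ if $N=35$. For $N=147$ one has $a_2^2+2a_2-1=0$.
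\item[(D2)] Both conjugates of $L(f,s)$ vanish to order $r$ at $s=1$, the rank of $J(\Q)$ is $2r$, and $\Sha(J/\Q)[2]=0$.
\item[(D3)] The odd parts of $c$ and $t$ agree. If $r=1$, then $c$ divides $64$.
\item[(D4)] If $r=0$, then $\#\Sha(J/\Q)_\an=1$, by modular symbols. If $r=1$, then $|\#\Sha(J/\Q)_\an-1|<10^{-4}$, by numerical evaluation.
\item[(D5)] For $N=125,147$, the optimal quotient of $J_0(N)$ attached to $f$ has Manin constant~$1$ (see also~\cite[\S3]{ARS}).
\end{enumerate}
Note that $\Ocal$ is a principal ideal domain. At a prime $q\,\|\,N$ the reduction of $J$ is purely toric, and it is split exactly when $w_q$ acts by $-1$. So there is at most one split prime, and there is none if $r=1$. At a non-split prime Frobenius acts by $-1$ on the component group, so the Tamagawa number is a power of~$2$.

\subsection{Periods and Heegner points}

For $\sigma\colon F\to\R$, let $\omega_\sigma$ be the differential on $X$ given by $2\pi if^\sigma(z)\,dz$. Write $\tau$ for complex conjugation. Its eigenlattices in $H=\HH_1(X(\CC),\Z)$ are $H^\pm=\Ocal\delta^\pm$, and we put $\Omega^\pm=(\int_{\delta^\pm}\omega_\sigma)_\sigma\in F\otimes\CC$.

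The N\'eron differentials of $J$ form a sublattice of the differentials with integral Fourier expansion. We claim that its index is~$1$. For the optimal quotient, an odd prime $q$ can divide the index only if $q^2\mid N$ \cite[\S3]{ARS}, and $J$ differs from that quotient by an isogeny of $2$-power degree. With (D5), this rules out all odd primes. At $2$, the curve $X_0(N)$ has good reduction and genus at least~$2$, so the Atkin--Lehner group acts faithfully on the special fibre. Hence $\pi$ extends to a map of smooth models that is separable modulo~$2$, and a differential that is nonzero modulo $2$ has nonzero expansion modulo~$2$. This proves the claim.

Dually, the Lie algebra of the N\'eron model is $\Ocal\partial$, where $\partial$ is the tangent vector at $\infty$ with $\omega_\sigma(\partial)=1$. If $\nu$ is the number of components of $J(\R)$, it follows that
\begin{equation}\label{period}
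 \Omega_J=\nu\,|\Nm\Omega^+|.
\end{equation}

Suppose $r=1$. We call a fundamental discriminant $D<0$ a \emph{Heegner discriminant} if each prime $q\mid N$ either splits in $K=\Q(\sqrt D)$, or ramifies and satisfies $q^2\nmid N$. Let $\chi_D$ be the character of $K$, let $u_D=\#\Ocal_K^\times/2$, and let $\mu_D$ be the number of primes dividing $\gcd(D,N)$. Fix an ideal $\mathfrak n$ with $\Ocal_K/\mathfrak n\cong\Z/N$. For $n$ prime to $N$ it defines a Heegner point $x_n\in X_0(N)(K_n)$, where $K_n$ is the ring class field of conductor~$n$. Put
\[
 y(n)=[\pi(x_n)-\infty]\in J(K_n),\qquad y_D=\operatorname{Tr}_{K_1/K}y(1).
\]
The point $\tau x_n$ is a $\Gal(K_n/K)$-conjugate of $w_Nx_n$, and $\pi w_N=\pi$. So $\tau y(n)$ is a $\Gal(K_n/K)$-conjugate of $y(n)$, and $y_D\in J(\Q)$.

\subsection{The odd part of $\Sha$}

Let $\pfr=(\varpi)$ be a prime of $\Ocal$ above an odd prime $p$. Put $k=\Ocal/\pfr$ and $V=J[\pfr]$. This is a two-dimensional representation of $G_\Q$ over $k$ whose determinant is the mod~$p$ cyclotomic character $\varepsilon$.

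\begin{theorem}\label{odd}
We have $\Sha(J/\Q)[\pfr]=0$ in each of the following cases.
\begin{enumerate}
\item $V$ is reducible.
\item $V$ is irreducible and $r=0$.
\item $V$ is irreducible, $r=1$, and some Heegner discriminant $D$ satisfies $p\nmid u_D$ and $y_D\notin\pfr J(\Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(1)}]
This is a descent in the manner of Mazur~\cite{Mazur}, combined with the parity argument used in~\cite{KS1}. Since $\Sha(J/\Q)$ is finite and $\Ocal$ is self-adjoint for the Cassels--Tate pairing, $\dim_k\Sha(J/\Q)[\pfr]$ is even. So it suffices to show that $\dim_k\Sel_\varpi(J/\Q)\le r+1$.

Factor $\varpi$ into two $\Ocal$-linear isogenies whose kernels are the constituents of $V$. Then $\dim\Sel_\varpi$ is at most the sum of the dimensions of their Selmer groups. At a prime $q\ne p$ of good or non-split toric reduction, the Tamagawa numbers of both surfaces involved are prime to $p$, so the classes in these Selmer groups are unramified at~$q$. The constituents themselves are unramified at each $q\neq p$ with $q^2\nmid N$. If $p^2\nmid N$, they restrict to $1$ and $\varepsilon$ on the inertia group at $p$, by~\cite{Ray} or by Tate uniformization. In that case we write them as $\psi$ and $\varepsilon\psi^{-1}$, with $\psi$ unramified at~$p$.

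\emph{Suppose $N$ is square-free.} Then $\psi=1$, so the kernels are $k$ and $k\otimes\mu_p$. In particular $p$ is not a non-split prime. Call a local class \emph{finite} if it is unramified (for $k$) or comes from units (for $k\otimes\mu_p$). Selmer classes are finite away from the split prime; at a good prime $p$ this follows from the uniqueness of finite flat models~\cite{Ray}. At a split prime $q$, the map $\varpi$ has degree $\#k$ on the uniformizing torus. So one of the two isogenies is an isomorphism on tori, and hence is surjective on $\Q_q$-points. Thus one Selmer group consists of everywhere finite classes, and it vanishes. The other vanishes too if there is no split prime, and otherwise embeds in $\Hom(\Z_q^\times,k)$ or in $\Z[1/q]^\times\otimes k$. The total dimension is at most~$1$.

\emph{Suppose $(N,p)=(125,5)$ or $(147,7)$.} The constituents are powers of $\varepsilon$, and the Selmer classes are unramified outside $p$. The field $\Q(\mu_p)$ has class number~$1$, and each character of $\Gal(\Q(\mu_p)/\Q)$ occurs at most once in $\Z[1/p,\mu_p]^\times\otimes\F_p$. By Kummer theory the total dimension is at most $2=r+1$.

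\emph{No other case occurs.} For $N=125$ and $p\ne5$, the Swan conductor of $V$ at $5$ is $1$, whereas that of $\psi\oplus\varepsilon\psi^{-1}$ is even. For $N=147$ and $p\ne7$, the character $\psi$ has conductor dividing $7$, so $\psi(2)^3=1$. Then $a_2\equiv\psi(2)+2\psi(2)^{-1}$ is a root of $x-3$ or of $x^2+3x+3$ modulo~$\pfr$. The resultants of these polynomials with $x^2+2x-1$ are $14$ and $7$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
The path from $\infty$ to $0$ has class $\mathcal L\delta^+\in H\otimes\Q$, where $\mathcal L=L(f,1)/\Omega^+\in F^\times$. Its image in $J(\CC)$ is the rational torsion point $[0-\infty]$. So the norm of the denominator ideal of $\mathcal L$ divides~$t$. On the other hand $|\Nm\mathcal L|=\nu c/t^2$ by~\eqref{period} and (D4). By (D3) the numerator of $\mathcal L$ has no odd prime factor, so $\ord_\pfr\mathcal L\le0$.

The rest is the argument of~\cite[\S14]{Kato}, which we write out because $p$ may divide~$N$. Let $T=\Hom_{\Ocal_\pfr}(T_\pfr J,\Ocal_\pfr)(1)\cong T_\pfr J$. We first check that
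\begin{equation}\label{transv}
 T/(g-1)T\cong\Ocal_\pfr\quad\text{for some }g\in G_{\Q(\mu_{p^\infty})}.
\end{equation}
If $V$ were finite at all primes dividing $N$, level lowering~\cite[Theorem~1.1]{Ribet} would produce a weight~$2$ cusp form of level~$1$. So for some $q\mid N$ the Tate period in $\Q_q^\times\otimes\Ocal$ has valuation outside $\pfr$. An element of $\Q_q^\times$ of valuation prime to $p$ is not a $p$th power in $\Q_q^\nr(\mu_{p^\infty})$. (For $q=p$, its $p$th root generates a non-Galois extension of $\Q_p^\nr$.) Hence the Galois group of this field acts on $T$ unipotently, and nontrivially modulo $\pfr$. This gives~\eqref{transv}.

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension and $\Lambda=\Ocal_\pfr[[\Gamma]]$. Write $\HH^i$ for the \'etale cohomology of $\Z[1/p]$ with coefficients in the direct image of $T$, and $\mathbf H^i$ for its inverse limit along the tower. Put $E=(p+1-a_p)/p$ if $p\nmid N$ and $E=(p-a_p)/p$ otherwise. Let $B$ be the $\pfr$-adic completion of $J(\Q_p)$, with logarithm $\log\colon B\to F_\pfr$ taken in the basis $\partial$. Kato's Theorems~12.4 and~12.5 in~\cite{Kato} give the following.
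\begin{quote}
$\mathbf H^1$ is free of rank one over $\Lambda$, and $\mathbf H^2$ is torsion. There is $\mathbf z\in\mathbf H^1$ such that the characteristic ideal of $\mathbf H^2$ divides that of $\mathbf H^1/\Lambda\mathbf z$, and such that local duality sends its image $z\in\HH^1$ to a unit multiple of $E\mathcal L\log\in\Hom(B,\Ocal_\pfr)$.
\end{quote}
Kato assumes that the Galois image contains $\mathrm{SL}_2(\Z_p)$, but irreducibility and~\eqref{transv} suffice~\cite[\S2.5]{Skinner}. His bound also has a local term, dual to the $\pfr$-primary torsion of $J$ over the cyclotomic $\Z_p$-extension of $\Q_p$. That group is finite here, so the term is trivial. For good reduction see~\cite{Imai}. For toric reduction, every nonzero $G_{\Q_p}$-stable subspace of $T_\pfr J\otimes\Q$ contains the toric line, which is not fixed over that extension.

The module $\HH^1$ is torsion-free since $V$ is irreducible, and $z\ne0$. Put $h=\len(\HH^1/\Ocal_\pfr z)$. From $\HH^2=\mathbf H^2_\Gamma$ and the exact sequence
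$0\to\mathbf H^1_\Gamma\to\HH^1\to(\mathbf H^2)^\Gamma\to0$, the divisibility gives $\len\HH^2\le h<\infty$.

Put $l=\len B_\tors$. The logarithm maps the kernel of reduction in $B$ isomorphically onto $p\Ocal_\pfr$, and this kernel has colength at least $\ord_\pfr(pE)$. Therefore $\log B\supseteq\pfr^lE^{-1}$. So $z$ generates a submodule of $\Hom(B,\Ocal_\pfr)$ of colength at most $l$, and the image of $\HH^1$ has colength at most $l-h$.

Let $S=\Sel_{\pfr^\infty}(J/\Q)$. Its classes are locally trivial away from $p$; let $S_0$ consist of those that are also trivial at $p$. By global reciprocity $S/S_0$ is orthogonal to the image of $\HH^1$, so $\len(S/S_0)\le l-h$. Moreover, $\HH^2$ surjects onto the group of classes in $\HH^2(\Z[1/Np],T)$ that are locally trivial away from~$p$. By Poitou--Tate duality this group is an extension of $\HH^2(\Q_p,T)$, which has length $l$, by the dual of $S_0$. So $\len S_0\le h-l$. Adding the two bounds gives $S=0$.
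\end{proof}

\begin{proof}[Proof of {\rm(3)}]
This is Kolyvagin's argument in the form given by Gross~\cite{Gross}. For the fact that irreducibility suffices, compare~\cite{MN,KS2,MMZ}. Let $L=K(V)$. Call $\ell\nmid NDp$ a \emph{Kolyvagin prime} if its Frobenius in $\Gal(L/\Q)$ is conjugate to $\tau$. Then $\ell$ is inert in $K$, and $\ell+1,a_\ell\in\pfr$.

\emph{Step 1. For any two nonzero $\tau$-eigenclasses in $\HH^1(K,V)$, there are infinitely many Kolyvagin primes at which both are locally nonzero.}
If $p$ divides $[L:K]$, then by irreducibility $\Gal(L/K)$ contains two transvections with different fixed lines, so it contains $-1$ by Dickson's theorem~\cite[Theorem~2.8.4]{Gor}. Hence $\HH^1(L/K,V)=0$, whether or not $p$ divides $[L:K]$. A nonzero class $\kappa$ of sign $\pm$ thus restricts to a nonzero homomorphism $G_L\to V$. Its image is $G_\Q$-stable and so spans $V$. It follows that
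\[
 g\longmapsto\kappa\bigl((\tau g)^2\bigr)=(1\pm\tau)\kappa(g)
\]
is a nonzero homomorphism on $G_L$. A group is not the union of two proper subgroups, so some $g$ gives a nonzero value for both classes. Now apply Chebotarev's theorem to $\tau g$.

\emph{Step 2. We have $J(K_n)[\pfr]=0$.}
Otherwise $V$ is a representation of the generalized dihedral group $\Gal(K_n/\Q)$. Its image is non-abelian, since the eigenlines of $\tau$ are not stable. So each element outside $\Gal(K_n/K)$ acts as a non-scalar involution and has determinant $-1$. This forces $\varepsilon=\chi_D$, hence $p=3=u_D$, which was excluded.

\emph{Step 3. The derived classes.}
Let $n$ be a square-free product of Kolyvagin primes. For $\ell\mid n$, let $\sigma_\ell$ generate the cyclic group $(\Ocal_K/\ell)^\times/\F_\ell^\times$ of order $\ell+1$. It acts on $K_n$ as a generator of the inertia group at $\ell$, and these groups generate $\Gal(K_n/K_1)$. With $m=n/\ell$, the standard relations~\cite[\S3]{Gross} are
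\begin{equation}\label{ES}
 \sum_{j=0}^{\ell}\sigma_\ell^j\,y(n)=a_\ell\,y(m),\qquad \widetilde{y(n)}=\Phi\,\widetilde{y(m)}.
\end{equation}
Here the tilde is reduction at any place above $\ell$, and $\Phi$ is the Frobenius endomorphism of $J/\F_\ell$. Put $\Delta_n=\prod_{\ell\mid n}\sum_{j=1}^\ell j\sigma_\ell^j$ and $P_n=\sum_\rho\rho\Delta_ny(n)$, where $\rho$ runs through lifts of the elements of $\Gal(K_1/K)$. By~\eqref{ES},
\begin{equation}\label{R}
 (\sigma_\ell-1)P_n=\varpi R,\qquad
 R=\frac{\ell+1}{\varpi}\sum_\rho\rho\Delta_my(n)-\frac{a_\ell}{\varpi}P_m .
\end{equation}
In the same way $\Delta_ny(n)$ is invariant modulo $\varpi$ under $\Gal(K_n/K_1)$, so $P_n$ is invariant modulo $\varpi$ under $\Gal(K_n/K)$. Choose $Q$ with $\varpi Q=P_n$. Let $\kappa(n)\in\HH^1(K,V)$ be the class of the cocycle
\[
 g\longmapsto(g-1)Q-\varpi^{-1}(g-1)P_n,
\]
where the last term is the unique quotient in $J(K_n)$. Then $\kappa(1)$ is the Kummer class of $y_D$. These classes have three properties.

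(a) \emph{The class $\kappa(n)$ has sign $\prod_{\ell\mid n}(-1)$.} Indeed, $\tau y(n)$ is conjugate to $y(n)$, and $\tau$ anticommutes modulo $p$ with each factor of $\Delta_n$.

(b) \emph{It satisfies the Selmer condition at each place $v\nmid n$.} Its image in $\HH^1(K_v,J)$ lies in $\HH^1(K_v^\nr/K_v,J)$, whose order is the Tamagawa number of $J/K_v$ \cite[I.3.8]{Milne}. This is a power of $2$. For $v\mid N$ split in $K$ this is (D3), and for $v\mid N$ ramified the reduction remains non-split.

(c) \emph{If $\kappa(m)$ is locally nonzero at $\ell$, then $\kappa(n)$ is ramified at $\ell$.} Take $g$ in the inertia group, acting as $\sigma_\ell$ on $K_n$. The value of the cocycle at $g$ reduces to $-\widetilde R$. Write $\widetilde P_m=\varpi Q'$. From \eqref{ES}, \eqref{R} and $\Phi^2-a_\ell\Phi+\ell=0$ we get
\[
 \Phi\widetilde R=\Phi\bigl((\ell+1)\Phi-a_\ell\bigr)Q'=\ell(\Phi^2-1)Q'.
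\]
Since $\ell\Ocal_K$ splits completely in $K_m$, the point $(\Phi^2-1)Q'$ is the value of $\kappa(m)$ at Frobenius. It is therefore nonzero.

\emph{Step 4. Conclusion.}
Choose a Kolyvagin prime $\ell$ at which $\kappa(1)$ is locally nonzero. Then $\kappa(\ell)\ne0$ by~(c). For any Kolyvagin prime, the unramified classes in $\HH^1(\Q_\ell,V)$ form a line, which is its own annihilator under local duality. So if $\Sel_\varpi(J/\Q)\ne k\,\kappa(1)$, there is a nonzero Selmer class $\theta$ that is trivial at $\ell$. Choose $\ell'\ne\ell$ at which both $\theta$ and $\kappa(\ell)$ are locally nonzero. By (a), $\kappa(\ell\ell')$ lies in $\HH^1(K,V)^+=\HH^1(\Q,V)$. Its local pairing with $\theta$ is nonzero at $\ell'$ by (c), and is zero at all other places by (b) and the choice of $\theta$. This contradicts global reciprocity. Hence the Selmer group is generated by the class of $y_D$.
\end{proof}

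\subsection{Heegner indices and winding elements}

From now on $r=1$. Then $X(\CC)$ is the compactified quotient of the upper half plane by the group $G$ of transformations
\begin{equation}\label{G}
 g=\pm\begin{pmatrix}ea&b\\eu&ed\end{pmatrix},\qquad e\,\|\,N,\quad \frac Ne\Bigm|u,\quad ead-bu=1,
\end{equation}
where $a,b,d,u\in\Z$, and $e\,\|\,N$ means that $e$ is a positive divisor of $N$ prime to $N/e$. The group $H$ is the quotient of $G^{\mathrm{ab}}$ by the elliptic and parabolic elements.

Consider a reduced fraction $\xi=x/m$ with $\gcd(m,N)\,\|\,N$. It equals $h\infty$ for some $h\in G$. The class of $h$ in $H$ is that of the path from $\infty$ to $\xi$, and we denote it by~$[\xi]$. It depends only on $\xi$ modulo~$1$. By~\eqref{G}, the \emph{partner} $\xi'=h^{-1}\infty=x'/m$ is determined modulo $1$ by
\begin{equation}\label{partner}
 \frac{N}{\gcd(m,N)}\,xx'\equiv-1\pmod m ,
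\end{equation}
and $[\xi']=-[\xi]$.

Let $D$ be a Heegner discriminant and $m\in\{|D|,2|D|\}$. Then~\eqref{partner} gives $\chi_D(x')=-\chi_D(x)$. So, with $x$ running through $(\Z/m)^\times$,
\begin{equation}\label{winding}
 \frac12\sum_x\chi_D(x)[x/m]=\sum_{\chi_D(x)=1}[x/m]
\end{equation}
is an element of $H^-$. We call it $\gamma_D$ for $m=|D|$ and $\gamma_D'$ for $m=2|D|$. The formula $T_2[\xi]=[2\xi]+[\xi/2]+[(\xi+1)/2]$ shows that $\gamma_D'=(a_2-2\chi_D(2))\gamma_D\in\Ocal\gamma_D$.

Let $P$ generate $J(\Q)/J(\Q)_\tors$ over $\Ocal$. Define $\alpha_D,\beta_D\in\Ocal$ by
\[
 y_D=\alpha_DP\ \text{ modulo torsion},\qquad\gamma_D=\beta_D\delta^-.
\]

\begin{proposition}\label{GZprop}
There is $s\in(F\otimes\R)^\times$ such that for all Heegner discriminants~$D$,
\[
 \alpha_D^2=2^{\mu_D}u_D^2\,\beta_D\,s,\qquad\text{and}\qquad|\Nm s|=\frac c{t^2}\,\#\Sha(J/\Q)_\an .
\]
\end{proposition}

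\begin{proof}
Let $\hat h$ be the N\'eron--Tate height over $\Q$, let $P_\sigma$ be the $\sigma$-component of $P$ in $J(\Q)\otimes\R$, and put $\|\omega_\sigma\|^2=i\int_{X(\CC)}\omega_\sigma\wedge\overline{\omega_\sigma}$. We use the Gross--Zagier formula in the form~\cite[Theorem~1.1]{CST}, which allows primes $q\mid\gcd(D,N)$ because $a_q=-1$ for them. It reads
\[
 L'(f^\sigma,1)\,L(f^\sigma\otimes\chi_D,1)
 =\frac{\|\omega_\sigma\|^2}{2^{\mu_D}u_D^2\sqrt{|D|}}\cdot2\,\sigma(\alpha_D)^2\,\hat h(P_\sigma).
\]
(The height over $K$ is $2\hat h$. Passing from $X_0(N)$ to $X$ divides the integral by $\deg\pi$ and multiplies the height by $\deg\pi$.) Birch's formula for twists gives
\[
 i\sqrt{|D|}\,L(f^\sigma\otimes\chi_D,1)=2\int_{\gamma_D}\omega_\sigma=2\sigma(\beta_D)\Omega^-_\sigma .
\]
So the first identity holds with $s_\sigma=L'(f^\sigma,1)\Omega_\sigma^-/\bigl(i\|\omega_\sigma\|^2\hat h(P_\sigma)\bigr)$.

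Let $\iota_\sigma$ be the intersection number of the $\sigma$-components of $\delta^+$ and $\delta^-$. Riemann's bilinear relations give $\|\omega_\sigma\|^2=2|\Omega_\sigma^+\Omega_\sigma^-/\iota_\sigma|$. Since $H$ is unimodular and $H^\pm$ are isotropic,
\[
 \disc(\Ocal)\prod_\sigma|\iota_\sigma|=(H:H^+\oplus H^-)=\bigl((1-\tau)H:2H^-\bigr)=4/\nu .
\]
With~\eqref{period} we obtain $\prod_\sigma\|\omega_\sigma\|^2=\disc(\Ocal)\,\Omega_J|\Nm\Omega^-|$. Finally, $\Reg_J=\disc(\Ocal)\prod_\sigma\hat h(P_\sigma)$. Hence $|\Nm s|=L^*(J,1)/(\Omega_J\Reg_J)$.
\end{proof}

\subsection{Intersection numbers}

To control the $\beta_D$ we need linear forms on $H$ that are easy to evaluate.

\begin{lemma}\label{chord}
Let $\eta=y/n$ and $\eta'$ be partners with $0<\eta<\eta'<1$, and let $I=(\eta,\eta')$. There is a homomorphism $\varphi_I\colon H\to\Z$ such that for all partners $\xi=x/m$ and $\xi'$ in $(0,1)$ with $m\ne n$,
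\begin{equation}\label{int}
 \varphi_I([\xi])=\mathbf 1_I(\xi)-\mathbf 1_I(\xi')+\sum\sgn(w).
\end{equation}
The sum is over the integer quadruples $(e,u,v,w)$ such that $e\,\|\,N$, $u$ is a positive multiple of $N/e$, $0<evw<mn$, and
\[
 a=\frac{w+ux}m\in\Z,\qquad d=\frac{v-uy}n\in\Z,\qquad ead\equiv1\pmod u .
\]
Each such quadruple gives a decomposition
\begin{equation}\label{AB}
 mn=A+B,\qquad A,B>0,\qquad N\mid AB,
\end{equation}
with $B=evw$ and $u\mid A$. In particular, the sum is empty if~\eqref{AB} has no solution.
\end{lemma}

\begin{proof}
Let $C$ be the geodesic from $\eta$ to $\infty$. Its translates $gC$ form a locally finite family in the upper half plane. For $h\in G$ and a general point $z$, count the crossings of a path from $z$ to $hz$ with this family, with sign $+$ when the path passes from the left of $gC$ to its right. The count does not depend on the path. By $G$-invariance it does not depend on $z$ and is additive in $h$.

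The translates with an end at $\infty$ are the vertical lines over $\eta+\Z$, oriented upwards, and those over $\eta'+\Z$, oriented downwards. For any other translate, write $g$ as in~\eqref{G} with $u>0$, and put $v=uy+dn$ and $w=am-ux$. Then
\begin{equation}\label{ends}
 g\infty-g\eta=\frac n{euv},\qquad g\infty-\xi=\frac w{um}.
\end{equation}
So these translates are semicircles of bounded size, and the count vanishes on $z\mapsto z+1$. It also vanishes on parabolic elements at cusps not equivalent to $\infty$, since small horocycles there miss the family, and on elements of finite order. Hence it defines a homomorphism $\varphi_I$ on $H$.

Now take $h$ with $h\infty=\xi$ and $h\xi'=\infty$, and take $z$ high above $\xi'$. Then $hz$ lies just above $\xi$. Move from $z$ horizontally to real part $\xi$, and then down to $hz$. The horizontal part contributes $\mathbf 1_I(\xi)-\mathbf 1_I(\xi')$. The vertical part crosses $gC$ when $\xi$ lies strictly between $g\eta$ and $g\infty$, with sign $\sgn(g\infty-\xi)$. By~\eqref{ends}, the condition is $0<evw<mn$ and the sign is $\sgn(w)$. This proves~\eqref{int}. Finally, $evw\equiv ead\,mn\equiv mn\pmod u$, which gives~\eqref{AB}.
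\end{proof}

For the class $\gamma$ in~\eqref{winding}, the lemma gives
\begin{equation}\label{charsum}
 \varphi_I(\gamma)=\sum_{\substack{x/m\in I\\ \gcd(x,m)=1}}\chi_D(x)\;+\sum_{\chi_D(x)=1}\ \sum_{(e,u,v,w)}\sgn(w).
\end{equation}

\section{Results}

\begin{figure}[tbp]
\begin{tabular}{r ll l rr l rr r}
\toprule
$N$ & $\gamma_1$ & $\gamma_2$ & $I_1$ & \multicolumn{2}{c}{$\varphi_{I_1}$} & $I_2$ & \multicolumn{2}{c}{$\varphi_{I_2}$} & $\det$\\
\midrule
$67$  & $-3$  & $-7$   & $(1/5,2/5)$    & $1$ & $1$    & $(1/9,2/9)$   & $0$   & $1$    & $1$\\
$73$  & $-4$  & $-8$   & $(1/5,3/5)$    & $1$ & $1$    & $(1/7,2/7)$   & $1$   & $0$    & $-1$\\
$85$  & $-4$  & $-4'$  & $(1/5,2/5)$    & $1$ & $-1$   & $(1/10,7/10)$ & $1$   & $1$    & $2$\\
$93$  & $-3$  & $-3'$  & $(1/5,3/5)$    & $1$ & $0$    & $(1/9,2/9)$   & $0$   & $1$    & $1$\\
$103$ & $-3$  & $-11$  & $(1/5,3/5)$    & $1$ & $2$    & $(1/9,2/9)$   & $0$   & $-1$   & $-1$\\
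$107$ & $-7$  & $-8$   & $(1/5,2/5)$    & $1$ & $1$    & $(1/11,4/11)$ & $2$   & $1$    & $-1$\\
$115$ & $-11$ & $-15$  & $(1/5,3/5)$    & $2$ & $1$    & $(1/7,2/7)$   & $0$   & $1$    & $2$\\
$125$ & $-4$  & $-11$  & $(2/7,4/7)$    & $0$ & $1$    & $(1/8,3/8)$   & $1$   & $1$    & $-1$\\
$133$ & $-3$  & $-19$  & $(1/5,3/5)$    & $1$ & $4$    & $(1/7,4/7)$   & $1$   & $2$    & $-2$\\
$147$ & $-3$  & $-3'$  & $(1/5,2/5)$    & $1$ & $0$    & $(1/9,2/9)$   & $0$   & $1$    & $1$\\
$161$ & $-7$  & $-7'$  & $(2/9,5/9)$    & $0$ & $-1$   & $(1/11,3/11)$ & $1$   & $-1$   & $1$\\
$165$ & $-11$ & $-11'$ & $(1/5,3/5)$    & $2$ & $0$    & $(1/7,5/7)$   & $0$   & $2^*$  & $4$\\
$167$ & $-15$ & $-20$  & $(1/5,2/5)$    & $1$ & $1$    & $(2/7,4/7)$   & $0$   & $1$    & $1$\\
$177$ & $-8$  & $-8'$  & $(1/7,3/7)$    & $1$ & $0$    & $(1/9,7/9)$   & $1$   & $1$    & $1$\\
$191$ & $-7$  & $-11$  & $(1/13,10/13)$ & $1$ & $0$    & $(2/13,5/13)$ & $1$   & $1$    & $1$\\
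$205$ & $-4$  & $-4'$  & $(1/9,5/9)$    & $1$ & $0$    & $(1/11,3/11)$ & $1$   & $1$    & $1$\\
$209$ & $-8$  & $-8'$  & $(1/11,4/11)$  & $1$ & $0$    & $(3/11,5/11)$ & $1$   & $-2$   & $-2$\\
$213$ & $-11$ & $-23$  & $(1/5,3/5)$    & $2$ & $1$    & $(1/8,3/8)$   & $1$   & $2^*$  & $3$\\
$221$ & $-4$  & $-4'$  & $(1/13,3/13)$  & $0$ & $1$    & $(2/13,8/13)$ & $1$   & $-1$   & $-1$\\
$287$ & $-20$ & $-31$  & $(1/5,2/5)$    & $1$ & $2$    & $(2/7,4/7)$   & $1$   & $-1$   & $-3$\\
$299$ & $-23$ & $-23'$ & $(1/7,4/7)$    & $2$ & $-4^*$ & $(1/8,5/8)$   & $2$   & $-2^*$ & $4$\\
$357$ & $-35$ & $-84$  & $(1/5,2/5)$    & $3$ & $2^*$  & $(1/8,3/8)$   & $2^*$ & $4^*$  & $8$\\
\bottomrule
\end{tabular}
\caption{Intersection numbers on the $22$ curves $X_0(N)^*$.}
\label{fig:main}
\end{figure}

\begin{figure}[tbp]
\begin{tabular}{rrlll}
\toprule
$N$ & $m$ & $\eta$ & $mn$ & $(x;e,u,v,w)$ with $\chi_D(x)=1$\\
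\midrule
$165$ & $22$ & $1/7$ & $99+55$   & $(9;5,99,1,11)$\\
$213$ & $23$ & $1/8$ & $142+42$  & $(4;71,6,-2,-1)$, $(6;71,42,2,1)$\\
$299$ & $46$ & $1/7$ & $299+23$  & $(39;23,13,-1,-1)$\\
$299$ & $46$ & $1/8$ & $299+69$  & $(31;1,299,3,23)$, $(39;23,13,-3,-1)$\\
$357$ & $84$ & $1/5$ & $357+63$  & $(5;21,17,-3,-1)$, $(19;119,9,-1,-3)$\\
$357$ & $35$ & $1/8$ & $238+42$  & $(4;21,17,1,2)$, $(11;3,119,-1,-14)$\\
$357$ & $84$ & $1/8$ & $357+315$ & $(5;21,17,-15,-1)$, $(17;1,357,5,63)$,\\
      &      &       &           & $(37;51,7,-1,-7)$, $(37;119,9,1,3)$\\
\bottomrule
\end{tabular}
\caption{All terms of the second sum in~\eqref{charsum} for the starred entries of Figure~\ref{fig:main}.}
\label{fig:extra}
\end{figure}

Figure~\ref{fig:main} contains the computation. After the level, it lists two classes $\gamma_1,\gamma_2\in H^-$, where $D$ stands for $\gamma_D$ and $D'$ for $\gamma'_D$. Next come two intervals whose endpoints are partners, each followed by the values of its linear form on $\gamma_1$ and $\gamma_2$. The last column is the determinant of these four values.

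For an entry without a star, \eqref{AB} has no solution, so the entry is just the character sum in~\eqref{charsum}. Take $N=67$ as an example. The products $mn$ are $15,35,27,63$, all less than the prime $N$. Among the fractions with denominator $3$ or $7$, the interval $(1/5,2/5)$ contains $1/3$ and $2/7$, and the interval $(1/9,2/9)$ contains only $1/7$. The four values are therefore $\chi_{-3}(1)$, $\chi_{-7}(2)$, $0$ and $\chi_{-7}(1)$.

For each of the seven starred entries, \eqref{AB} has one solution up to order. Running through $u\mid A$ and $evw=B$, for both orders, gives the terms in Figure~\ref{fig:extra}.

Since $u_{-3}=3$, we need one more value in the two rows that use only $D=-3$. In both cases \eqref{AB} has no solution, and
\begin{equation}\label{three}
 \varphi_{I_1}(\gamma_{-15})=1\quad\text{for }N=93,\qquad
 \varphi_{I_1}(\gamma_{-24})=2\quad\text{for }N=147 .
\end{equation}

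\begin{proposition}\label{coprime}
Let $r=1$.
\begin{enumerate}
\item For each odd prime $\pfr$ there is a Heegner discriminant $D$ with $u_D\beta_D\notin\pfr$.
\item There is a Heegner discriminant $D$ with $2^{\mu_D}u_D^2\beta_D\notin8\Ocal$.
\end{enumerate}
\end{proposition}

\begin{proof}
The index of $\Z\gamma_1+\Z\gamma_2$ in $H^-$ divides the determinant in Figure~\ref{fig:main}, which divides $24$. So for $p\ge5$ the classes $\gamma_1,\gamma_2$ do not both lie in $\pfr H^-$, and (1) follows. For $p=3$ we have $\pfr=3\Ocal$. In every row, the figure or~\eqref{three} gives a value prime to $3$ on a class with $D\ne-3$, and (1) follows again. For (2), take the discriminant of $\gamma_1$. In every row, one of the two numbers $2^{\mu_D}u_D^2\varphi_{I_j}(\gamma_1)$ is not divisible by~$8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (D2), the rank statement holds and $\Sha(J/\Q)[2]=0$. For $r=0$ the theorem now follows from (D4) and parts (1) and (2) of Theorem~\ref{odd}.

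Let $r=1$ and consider the identity $\alpha_D^2=2^{\mu_D}u_D^2\beta_Ds$ of Proposition~\ref{GZprop}. By Proposition~\ref{coprime}(1), $s$ lies in $F$ and is integral at all odd primes. There is only one prime of $\Ocal$ above $2$, so Proposition~\ref{coprime}(2) gives $8s\in\Ocal$. Since $c\mid64$,
\[
 \#\Sha(J/\Q)_\an=\frac{t^2}c\,|\Nm s|\in2^{-12}\Z .
\]
As $10^{-4}<2^{-12}$, (D4) forces $\#\Sha(J/\Q)_\an=1$.

It follows that $|\Nm s|=c/t^2$ is a power of $2$, so $s$ is a unit at every odd prime~$\pfr$. Given $\pfr$, choose $D$ as in Proposition~\ref{coprime}(1). The same identity shows that $\alpha_D\notin\pfr$, so $y_D\notin\pfr J(\Q)$. By part (1) or (3) of Theorem~\ref{odd}, $\Sha(J/\Q)[\pfr]=0$. Hence $\Sha(J/\Q)=0$.
\end{proof}

\end{document}
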